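# A short proof that temporal logic with Until and Since over the ordinals is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Rabinovich proved that satisfiability of linear-time temporal logic with Until and Since over the class of all ordinals is PSPACE-complete. We give a short, elementary proof. Satisfiability is reachability in a finite graph, and the edges of this graph are defined by a recursion of linear depth. A single induction folds any run, countable or not, into a walk in the graph. The proof needs no Ramsey theorem, no reduction to countable models and no preliminary bound on the length of models. We also recover the small-model theorem and the PSPACE bound for a prescribed countable ordinal.

## 1. Introduction

Formulas of LTL(U,S) are built from propositional variables using $\neg$, $\wedge$, $\mathsf U$ and $\mathsf S$. They may be given as DAGs. For an ordinal $\alpha>0$, an *$\alpha$-model* assigns a set of variables to each position $\beta<\alpha$. The temporal operators are strict:

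- $a\,\mathsf U\,b$ holds at $\beta$ if $b$ holds at some $\gamma>\beta$ and $a$ holds throughout $(\beta,\gamma)$.
- $a\,\mathsf S\,b$ holds at $\beta$ if $b$ holds at some $\gamma<\beta$ and $a$ holds throughout $(\gamma,\beta)$.

In both cases we call $\gamma$ a *witness*. A formula $\varphi$ *has an $\alpha$-model* if it holds at position $0$ of one. It is *satisfiable* if it has an $\alpha$-model for some $\alpha$.

Let $\Sigma$ be the set of subformulas of $\varphi$ and their negations, with $\neg\neg a$ identified with $a$. As in [DR], the size of $\varphi$ is $|\varphi|=|\Sigma|$. We write $|\Sigma|=2n$.

**Theorem 1.** *Satisfiability of LTL(U,S) over the class of all ordinals is PSPACE-complete. Every satisfiable $\varphi$ has an $\alpha$-model with $\alpha<\omega^{n+2}$.*

### Previous results

Sistla and Clarke [SC] proved PSPACE-completeness over $\omega$. Rohde [Ro] gave an EXPTIME procedure for the logic without Since over countable ordinals. Theorem 1 is due to Demri and Rabinovich [DR], with the bound $\omega^{2n+2}$.

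There are two other routes to the PSPACE upper bound, both through broader theorems. Reynolds [Re] proves it over the reals using mosaics, and the ordinal case reduces to that one (see [DR, §6.2]). Rabinovich [Ra] proves it for many classes of linear orders, combining automata with the composition method. To my knowledge, the proof in [DR] is the most direct one previously available.

### What is new

The contribution is the proof, which is complete in Sections 2–4. It rests on one observation. The state at a limit position is constrained only by the *limit set* $Y$, the set of formulas that hold throughout some interval leading up to that position. We may therefore move to that state at the **first** opportunity, that is, at the first position with limit set $Y$. Just before that position, all limit sets are **strictly** larger than $Y$. So loops need only be nested along strictly increasing chains of subsets of $\Sigma$.

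We build this strictness into the definition of a graph. The space bound is then immediate, and most steps of the earlier proof disappear.

| Step in [DR] | Here |
|---|---|
| Reduction to countable ordinals through first-order logic (§1) | Not needed |
| Correctness of the automaton, by an extended case analysis (§2) | Lemma 2 |
| A congruence on runs and a short-run lemma, proved in six cases by nested inductions (§3) | Not needed |
| Two families of ternary relations, with completeness by Ramsey's theorem (§4) | One graph, Lemmas 3 and 4 |
| A second Ramsey argument for models of limit length (§4) | Not needed |

The smaller exponent in Theorem 1 is a minor by-product. Section 5, which Theorem 1 does not depend on, reproves the results of [DR] on models of prescribed countable length.

### Credit and external results

The runs in Section 2 are a streamlined form of the automaton of [DR], which follows Vardi and Wolper [VW]. Chains of limit sets occur in [DR] as "weights". A depth-first search of polynomial depth is used in both [DR] and [Re].

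Summarizing a loop and a limit transition by one edge is a standard idea in emptiness tests for transfinite automata; see Carton [Ca] and [DR]. Wojciechowski [Wo] proved a short-word theorem for automata on arbitrary ordinals. His exponent is bounded by the number of states, which here is exponential. Cutting between two limit positions that look alike is used in Ehrenfeucht–Fraïssé arguments by Mwesigye and Truss [MT]; see also [CZ].

The proofs use only two external results.

- **Savitch [Sa].** Nondeterministic polynomial space equals PSPACE.
- **Sistla–Clarke [SC].** Satisfiability over $\omega$ of temporal formulas with Next and non-strict Until is PSPACE-hard. As in [DR], this is used only for the lower bound.

## 2. From models to runs

A *type* is a set $p\subseteq\Sigma$ that contains exactly one of $a,\neg a$ for each $a\in\Sigma$, and contains a conjunction from $\Sigma$ iff it contains both conjuncts. Every type has $n$ elements. A type is *initial* if it contains $\varphi$ and no formula $a\,\mathsf S\,b$.

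A *state* is a type or the empty set $\varnothing$, which will mark the end of a model. If $\psi\in\Sigma$ is $a\,\mathsf U\,b$ or $a\,\mathsf S\,b$, a state $q$ *supports* $\psi$ when $b\in q$ or $\{a,\psi\}\subseteq q$. Thus $\varnothing$ supports nothing.

For a type $p$ and a state $q$, write $p\to q$ if:

- **(U1)** For each $\psi=a\,\mathsf U\,b$ in $\Sigma$: $\psi\in p$ iff $q$ supports $\psi$.
- **(S1)** If $q\ne\varnothing$, then for each $\psi=a\,\mathsf S\,b$ in $\Sigma$: $\psi\in q$ iff $p$ supports $\psi$.

For a set $Y\subseteq\Sigma$ and a state $q$, write $Y\leadsto q$ if:

- **(U2)** For each $\psi=a\,\mathsf U\,b$ in $\Sigma$ with $\{a,\neg b\}\subseteq Y$: $\psi\in Y$ iff $q$ supports $\psi$.
- **(S2)** If $q\ne\varnothing$, then for each $\psi=a\,\mathsf S\,b$ in $\Sigma$: $\psi\in q$ iff $\{a,\psi\}\subseteq Y$.

Let $r$ be a sequence of states indexed by the closed interval $[0,\alpha]$. Its *limit set* at a limit ordinal $\lambda\le\alpha$ is
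$$L(\lambda)=\bigcup_{\beta<\lambda}\ \bigcap_{\beta\le\xi<\lambda} r(\xi).$$
We call $r$ a *run of length $\alpha$* if $r(\beta)\to r(\beta+1)$ for all $\beta<\alpha$, and $L(\lambda)\leadsto r(\lambda)$ for all limit ordinals $\lambda\le\alpha$. Only the last state of a run can be $\varnothing$. The run is *accepting* if $r(0)$ is initial and $r(\alpha)=\varnothing$.

A segment $r[\beta,\gamma]$ of a run, reindexed from $0$, is a run. If one run ends in the state where another starts, they can be glued at that state, and their lengths add.

**Lemma 2.** *$\varphi$ has an $\alpha$-model iff there is an accepting run of length $\alpha$.*

*Proof.* Given any $\alpha$-model, let $r(\beta)$ be the set of formulas of $\Sigma$ true at $\beta$, and let $r(\alpha)=\varnothing$. Rules (U1) and (S1) restate the semantics.

For (U2), suppose $a\wedge\neg b$ holds throughout $[\beta,\lambda)$. At any position of this interval, $a\,\mathsf U\,b$ holds iff it has a witness $\ge\lambda$, that is, iff $r(\lambda)$ supports it.

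For (S2), if $a\,\mathsf S\,b$ holds at $\lambda$ with witness $\gamma$, then $a$ and $a\,\mathsf S\,b$ hold throughout $(\gamma,\lambda)$. Conversely, if both hold throughout $[\beta,\lambda)$, a witness at $\beta$ is also a witness at $\lambda$.

So $r$ is a run. No formula $a\,\mathsf S\,b$ holds at $0$, so $r$ is accepting if $\varphi$ holds at $0$.

Now let $r$ be any accepting run of length $\alpha$. Make a variable true at $\beta<\alpha$ iff it belongs to $r(\beta)$. We show by induction on $\psi\in\Sigma$ that, for all $\beta<\alpha$, $\psi$ holds at $\beta$ iff $\psi\in r(\beta)$. This suffices because $\varphi\in r(0)$. Variables and Boolean connectives are immediate.

*Case $\psi=a\,\mathsf S\,b$.* The condition $\psi\notin r(0)$ and the rules (S1), (S2) determine, by recursion on $\beta$, whether $\psi\in r(\beta)$, given where $a$ and $b$ occur in $r$. By the first part of the proof, the truth values of $\psi$ obey the same recursion, given where $a$ and $b$ are true. The data agree by induction, so the results agree.

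*Case $\psi=a\,\mathsf U\,b$.* Fix $\beta<\alpha$. Let $\gamma>\beta$ be least with $\{a,\neg b\}\not\subseteq r(\gamma)$; it exists because $r(\alpha)=\varnothing$. Note that $b\notin r(\gamma)$ implies $a\notin r(\gamma)$. Using the hypothesis for $a$ and $b$, we get
$$\psi\text{ holds at }\beta\iff b\in r(\gamma)\iff r(\gamma)\text{ supports }\psi .$$
It remains to show, by induction on $\delta\in(\beta,\gamma]$, that $r(\delta)$ supports $\psi$ iff $\psi\in r(\beta)$. Each state strictly between $\beta$ and $\delta$ contains $a$ and $\neg b$, so it supports $\psi$ iff it contains $\psi$. By induction, therefore, all states in $[\beta,\delta)$ agree on whether they contain $\psi$. Apply (U1) if $\delta$ is a successor and (U2) if it is a limit. ∎

## 3. From runs to a finite graph

We define a finite directed graph on the states, with parallel edges allowed. Its edges are the *steps* $p\to q$ and certain *jumps*, each labelled by a set $Y\subseteq\Sigma$. Walks are finite and may repeat states and edges. The jumps are defined by downward recursion on $|Y|$.

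> A **$Y$-loop at $p$** is a walk from $p$ to $p$, with at least one edge, whose states have intersection exactly $Y$ and whose jumps all have labels **strictly** containing $Y$.
>
> There is a **jump labelled $Y$** from $p$ to $q$ if there is a $Y$-loop at $p$ and $Y\leadsto q$.

A label is contained in a state, so it has at most $n$ elements.

**Lemma 3 (unfolding).** *For every walk there is a run of length less than $\omega^{n+2}$ with the same first and last states. The run visits every state of the walk, and each of its other states contains some label of the walk. It has positive length if the walk has an edge.*

*Proof.* We claim that a jump labelled $Y$ from $p$ to $q$ can be replaced by a run from $p$ to $q$, of positive length at most $\omega^{n+1-|Y|}$, in which every state before the last contains $Y$. The lemma follows by replacing each of the finitely many jumps of the walk.

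We prove the claim by downward induction on $|Y|$. Take a $Y$-loop at $p$. Its jumps have larger labels, so we can replace them by runs. This gives a run $c$ from $p$ to $p$ of positive length less than $\omega^{n+1-|Y|}$. The states of $c$ all contain $Y$ and include those of the loop, so their intersection is $Y$.

Repeat $c$ $\omega$ times. The limit set at the end is $Y$, so we may put $q$ there. The resulting run has length at most $\omega^{n+1-|Y|}$. ∎

**Lemma 4 (folding).** *For every run $r$ there is a walk with the same first state, the same last state and the same set of states, all of whose labels are limit sets of $r$. It has an edge if $r$ has positive length.*

*Proof.* We use induction on the length $\alpha$ of $r$. For $\alpha=0$, take the walk with no edges. For $\alpha=\beta+1$, append a step to the walk for $r[0,\beta]$.

Let $\alpha$ be a limit and put $Y=L(\alpha)$. There are finitely many states, so we can choose $\delta<\alpha$ such that every state occurring before $\alpha$ occurs in $[0,\delta]$. Let $\lambda$ be the **least** limit ordinal in $(\delta,\alpha]$ with $L(\lambda)=Y$.

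Let $C$ be the set of states that occur cofinally below $\lambda$. Choose $\beta\in[\delta,\lambda)$ such that only states of $C$ occur in $[\beta,\lambda)$. Then $\bigcap C=L(\lambda)=Y$. Choose $\gamma\in(\beta,\lambda)$ such that $r(\gamma)=r(\beta)$ and every state of $C$ occurs in $[\beta,\gamma]$.

Every limit set of $r[\beta,\gamma]$ contains $Y$, because all its states do. None equals $Y$, by the minimality of $\lambda$. The induction hypothesis therefore turns $r[\beta,\gamma]$ into a $Y$-loop at $r(\beta)$.

Since $Y\leadsto r(\alpha)$, there is a jump labelled $Y$ from $r(\beta)$ to $r(\alpha)$. Append it to the walk for $r[0,\beta]$. No state is lost, because $\beta\ge\delta$. ∎

## 4. Proof of Theorem 1

By Lemmas 2–4, $\varphi$ is satisfiable iff there is a walk from an initial type to $\varnothing$. In that case Lemmas 3 and 2 give an $\alpha$-model with $\alpha<\omega^{n+2}$.

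**Upper bound.** The following nondeterministic algorithm guesses the walk one edge at a time. All variables are local and range over subsets of $\Sigma$. A failed requirement rejects.

```
Main:
    guess an initial type p
    repeat
        guess a state q
        either  require p → q
        or      guess Z;  require Z ⇝ q;  call Loop(p, Z)
        p := q
    until p = ∅
    accept

Loop(s, Y):
    p := s;  X := s
    repeat
        guess a state q
        either  require p → q
        or      guess Z ⊋ Y;  require Z ⇝ q;  call Loop(p, Z)
        p := q;  X := X ∩ q
    until p = s and X = Y
    return
```

This transcribes the definition of the graph. By downward induction on $|Y|$, `Loop(s, Y)` can return iff there is a $Y$-loop at $s$. Hence `Main` can accept iff $\varphi$ is satisfiable.

The second argument grows strictly along nested calls, so at most $2n+1$ calls of `Loop` are active at any time. Each stores a constant number of subsets of $\Sigma$. The stack therefore takes $O(n^2)$ bits on every computation, halting or not. Being a state, being initial, and the relations $\to$ and $\leadsto$ can all be tested in polynomial time. By Savitch's theorem, satisfiability is in PSPACE.

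**Lower bound.** Write $\mathsf F^+a=\top\,\mathsf U\,a$ and $\mathsf G\,a=a\wedge\neg\mathsf F^+\neg a$. At position $0$, the formula
$$\mathsf G(\bot\,\mathsf U\,\top)\ \wedge\ \neg\mathsf F^+\neg(\bot\,\mathsf S\,\top)$$
says that every position has a successor and every nonzero position has an immediate predecessor. That is, it says $\alpha=\omega$. Next is expressed by $\bot\,\mathsf U\,a$, and non-strict Until by $b\vee(a\wedge(a\,\mathsf U\,b))$. Conjoining the displayed formula thus reduces the Sistla–Clarke problem to ours, with linear growth in DAG size.

Hardness also holds for formulas written as trees: name each subformula by a fresh variable and assert the defining equivalences under $\mathsf G$. ∎

## 5. Models of prescribed countable length

Demri and Rabinovich also decide whether $\varphi$ has a model of a given countable length. This follows from the same two lemmas. Related pumping arguments appear in [DR, §3] and [KS].

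Put $K=n+2$.

**Theorem 5.** *Write a countable ordinal $\alpha>0$ as $\omega^{K+1}\gamma+\zeta$ with $\zeta<\omega^{K+1}$.*

1. *Whether $\varphi$ has an $\alpha$-model depends only on $\varphi$, $\zeta$ and $\min(\gamma,1)$.*
2. *It can be decided in polynomial space from these data, with $\zeta$ in Cantor normal form and numbers in unary.*

Since $K+1\le|\varphi|+2$, these data can be read off from either of the ordinal codes used in [DR, §5.3], whose sizes are also measured in unary. So Theorem 5 contains the uniform satisfiability theorem of [DR], and hence the PSPACE bound for each fixed countable ordinal.

Write $\bigcap r$ for the intersection of the states of a run $r$. Call a run *short* if its length is positive and less than $\omega^K$. Every limit set of $r$ contains $\bigcap r$. Folding and then unfolding therefore gives:

$(*)$ *Every run of positive length can be replaced by a short run with the same first state, last state and intersection.*

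**Lemma 6.** *Every run $r$ of length $\omega^K$ visits a state $s$ with the following property. For each ordinal $\eta\ge1$, there is a run $u_\eta$ from $s$ to $s$ of length $\omega^K\eta$ with $\bigcap u_\eta\supseteq\bigcap r$.*

*Proof.* We choose limit ordinals $\lambda_0>\dots>\lambda_{n+1}$, where $\lambda_i$ is a nonzero multiple of $\omega^{K-i}$. Start with $\lambda_0=\omega^K$. Given $\lambda_i$ with $i\le n$, take $\beta<\lambda_i$ such that all states in $[\beta,\lambda_i)$ contain $L(\lambda_i)$. Let $\lambda_{i+1}$ be a multiple of $\omega^{K-i-1}$ in $(\beta,\lambda_i)$.

Then $L(\lambda_0)\subseteq\dots\subseteq L(\lambda_{n+1})$. These $n+2$ sets each have at most $n$ elements, so $L(\lambda_i)=L(\lambda_{i+1})=Y$ for some $i$ and $Y$. Put $s=r(\lambda_{i+1})$, so that $Y\leadsto s$. Replacing the last state of $r[\lambda_{i+1},\lambda_i]$ by $s$ gives a run from $s$ to $s$ with intersection $Y$. By $(*)$ there is a short such run $u$.

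We can repeat $u$ any ordinal number of times, because at a limit of copies the limit set is $Y$, and $Y\leadsto s$. The length of $u$ lies in $[\omega^j,\omega^{j+1})$ for some $j<K$, so $\omega^{K-j}\eta$ copies have total length $\omega^K\eta$. Finally, $Y\supseteq\bigcap r$. ∎

**Lemma 7.** *If there is a run from $p$ to $q$ of length $\omega^{K+1}\gamma$ for some $\gamma\ge1$, then there is one of length $\omega^{K+1}\gamma'$ for every countable $\gamma'\ge1$.*

*Proof.* Let $r$ be the given run, $\lambda$ its length, and $Z=L(\lambda)$. Choose $\beta<\lambda$ such that every state in $[\beta,\lambda)$ occurs cofinally below $\lambda$. These states have intersection $Z$.

Since $\beta+\omega^K<\lambda$, Lemma 6 applies to $r[\beta,\beta+\omega^K]$. It gives a state $s$ that occurs cofinally below $\lambda$, and runs $u_\eta$ from $s$ to $s$ with $\bigcap u_\eta\supseteq Z$. Applying $(*)$ to segments of $r$, we also obtain a short run $x$ from $p$ to $s$, and a short run $v$ from $s$ to $s$ with $\bigcap v=Z$.

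The countable limit ordinal $\omega\gamma'$ is a sum $\eta_0+\eta_1+\cdots$ of $\omega$ nonzero ordinals. Form
$$x\;v\,u_{\eta_0}\;v\,u_{\eta_1}\;v\,u_{\eta_2}\cdots .$$
The limit set at the end is $Z$, so we may put $q$ there. The lengths of the short pieces are absorbed by the multiples of $\omega^K$ that follow them. The total length is therefore $\sum_i\omega^K\eta_i=\omega^{K+1}\gamma'$. ∎

*Proof of Theorem 5.* For (1), there is nothing to prove if $\gamma=0$. Otherwise, apply Lemma 7 to the segment $[0,\omega^{K+1}\gamma]$ of an accepting run, and use Lemma 2.

For (2), we may now assume $\gamma\le1$. Then $\alpha=\omega^{k_1}+\dots+\omega^{k_t}$, where $K+1\ge k_1\ge\dots\ge k_t$ and $t$ is at most linear in the input size. We define this length by a formula, following [DR, §5.2]. Put
$$m_0=\top,\qquad m_{k+1}=m_k\wedge\neg\big((\neg m_k)\,\mathsf S\,m_k\big).$$
By induction, $m_k$ holds exactly at the multiples of $\omega^k$, including $0$. Indeed, there is a greatest multiple of $\omega^k$ below $\omega^k\xi$ iff $\xi$ is a successor.

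The least multiple of $\omega^k$ above $\beta$ is $\beta+\omega^k$. Hence
$$\mathsf X_k\,a=(\neg m_k)\,\mathsf U\,(m_k\wedge a)$$
holds at $\beta$ iff $\beta+\omega^k$ is a position and $a$ holds there. Next put
$$e_0=\neg\mathsf F^+\top,\qquad e_k=\neg\mathsf F^+m_k\wedge\mathsf G\,\mathsf F^+m_{k-1}\quad(k\ge1).$$
Then $e_k$ holds at $\beta$ iff the model has length $\beta+\omega^k$. For $k\ge1$, the first conjunct bounds the length by $\beta+\omega^k$, and the second makes every $\beta+\omega^{k-1}j$ with $j<\omega$ a position.

Thus $\varphi$ has an $\alpha$-model iff $\varphi\wedge\mathsf X_{k_1}\cdots\mathsf X_{k_{t-1}}e_{k_t}$ is satisfiable. This formula has DAG size $O(n+t)$, so Theorem 1 applies. ∎
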